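\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathcal V}
\newcommand{\Pp}{\mathcal P}
\newcommand{\K}{\mathcal K}
\newcommand{\bG}{\mathbf G}
\newcommand{\bv}{\mathbf v}

\begin{document}

\title{Order barriers for unstructured spline spaces\\ in isogeometric analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An unstructured spline space consists of tensor-product splines on most of its mesh and of special functions on $N$ irregular elements. We prove lower bounds for its approximation error that hold for every geometry map and every choice of the special functions. On a quasi-uniform mesh of size $h$ of a closed surface with nonzero Euler characteristic, $C^1$ splines reach the optimal order in $L^2$, $H^1$ or $H^2$ only if $N\ge c/h$, whatever the connectivity of the mesh. If $N$ stays bounded, the best possible $L^2$ order of $C^r$ splines of degree $p\ge3$ is $\lfloor p/(r+1)\rfloor+2$. For maximally smooth splines it is three, however high the degree. The same bounds hold at extraordinary vertices of quadrilateral meshes and at extraordinary edges of hexahedral meshes. There we also determine the exact dependence on $N$ for $r=1$ and $r=p-1$: in the latter case the smallest $L^2$ error is of order $h^3N^{2-p}$. Explicit globally $C^r$ spaces attain the bounds.
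\end{abstract}

\section{Introduction}

Isogeometric analysis \cite{HCB} relies on smooth tensor-product splines of high degree. On a domain of general topology the tensor-product structure has to be given up somewhere, usually around extraordinary vertices and edges. Building on \cite{GH}, Sangalli, Takacs and V\'azquez \cite{STV} described such spaces as splines on a parameter manifold. They proved optimal approximation for the spaces of \cite{BJM}, which are $C^{p-1}$ except on $C^0$ lines issuing from the extraordinary vertices. These lines keep their length under refinement, so the number of elements along them grows like $1/h$. The analysis of smoother spaces was left open.

Many smoother constructions are now available. Optimal rates have been proved or observed when whole patch interfaces receive special treatment \cite{CST,HTT}, when the irregular region keeps its size \cite{TSH,SWC}, and when the elements at the extraordinary vertices shrink faster than the others \cite{MM,WLZH}. One would prefer to modify only a few elements of a quasi-uniform mesh. Numerical results of this kind are good for biquadratics \cite{KTC,TT}. For higher degrees, Zahra and Takacs \cite{ZT} recently raised the problem of recovering high order without excessive shrinking.

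The known negative results concern particular classes of parametrizations. The closest one is due to Takacs \cite{Tak}. For domains made of self-similar rings, as produced by stationary subdivision, he bounds the convergence rates in terms of the contraction factor and of the degree of the polynomials that are reproduced. Locking of $C^1$ spaces on a fixed multi-patch geometry is studied in \cite{CST}. Reif and Prautzsch \cite{Reif,PR} bound the degree of smooth subdivision surfaces from below, and the integer $k$ that appears below comes from their degree count. The Euler characteristic is known to force extraordinary points \cite{GHQ}. These results leave room for a better geometry map, possibly a new one for each $h$, for better special functions, or for a better mesh.

In this paper we show that none of these choices removes the loss. Consider splines of degree $p\ge 2$ and smoothness $1\le r\le p-1$ on a quasi-uniform mesh with $N$ irregular elements, on which the functions are arbitrary. Put
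\[
k=\lfloor p/(r+1)\rfloor .
\]
For the error in $W^{m,q}$, with $m\in\{0,1,2\}$ and $2\le q\le\infty$, we prove the following.
\begin{itemize}
\item The optimal order $p+1-m$ requires $N\ge c/h$ (Theorem~\ref{thm:c1}). The $C^0$ lines of \cite{STV} therefore cannot be replaced by any device that involves $o(1/h)$ elements.
\item For bounded $N$ the best possible order is $k+1-m+2/q$ (Theorem~\ref{thm:bounded}).
\item For $r=1$ and for $r=p-1$ the smallest error at an extraordinary vertex or edge is of the exact order
\[
h^{p+1-m}\,(Nh)^{2/q-(p-k)}
\]
in the whole range $N_0\le N\le c/h$ (Theorems~\ref{thm:c1} and~\ref{thm:max}).
\end{itemize}
If $p=q=2$, the last two statements carry an extra factor $|\log (Nh)|^{1/2}$. The first two statements, and the third for $r=1$ or $p\le 3$, also hold for meshes of arbitrary connectivity on a closed surface with nonzero Euler characteristic. Theorem~\ref{thm:upper} gives the matching constructions. Theorem~\ref{thm:graded} bounds how much the elements must shrink if quasi-uniformity is dropped.

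The proofs have two parts. A space that approximates polynomials well has nearly straight mesh lines. On the other hand, an extraordinary vertex or a nonzero Euler characteristic forces mesh lines to bend on every scale larger than $Nh$.

Section~\ref{sec:spaces} introduces the meshes and spaces. Sections~\ref{sec:lines} and~\ref{sec:bending} contain the two parts of the argument, which are combined in Section~\ref{sec:lower}. Section~\ref{sec:upper} shows that the bounds are sharp, and Section~\ref{sec:conclusion} lists what remains open.

\section{Meshes and spline spaces}\label{sec:spaces}

Let $L\ge1$ be fixed. The physical domain $\Sigma\subset\R^D$, $D\le3$, is a compact part of a smooth submanifold of dimension $d\in\{2,3\}$ and lies in the ball of radius $L$ about the origin. We write $\Pp$ for the polynomials of degree at most $p$ in each of $d$ variables.

\subsection{Regular and irregular elements}

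\begin{definition}[Mesh]\label{def:mesh}
A \emph{mesh} is a finite cover of $\Sigma$ by closed sets, called regular and irregular elements, with the following properties.
\begin{itemize}
\item The regular elements have disjoint interiors. Each has the form $Q=F_Q([0,1]^d)$, where, for some $0<h_Q\le1$,
\[
L^{-1}h_Q|\xi-\xi'|\le|F_Q(\xi)-F_Q(\xi')|\le Lh_Q|\xi-\xi'| .
\]
\item Some pairs of regular elements are \emph{glued}. They have a common facet on which their parametrizations agree up to a symmetry of the cube, so that together they are parametrized over $[0,2]\times[0,1]^{d-1}$.
\item A facet of a regular element that is neither glued nor contained in $\partial\Sigma$ meets an irregular element.
\end{itemize}
The mesh is \emph{quasi-uniform} of size $h$ if $h_Q=h$ for all regular elements and the irregular elements have diameter at most $2Lh$.
\end{definition}

\begin{definition}[Space of type $(p,r)$]
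A space $\V$ of functions on $\Sigma$ has \emph{type $(p,r)$} if, for every $v\in\V$, we have $v\circ F_Q\in\Pp$ for all regular $Q$, and the pull-back of $v$ to every glued pair is $C^r$.
\end{definition}

Nothing is required on the irregular elements. The maps $F_Q$ need not be splines and may depend on $h$ in any way. A space of type $(p,r)$ also has type $(p,1)$.

\subsection{Two configurations}

Let $N\ge1$. We study the following situations.

\paragraph{(S) Closed surfaces.} $\Sigma\subset\R^3$ is a smooth, closed, connected surface with Euler characteristic $\chi(\Sigma)\ne0$. The mesh is quasi-uniform and has at most $N$ irregular elements. Its connectivity is arbitrary.

\paragraph{(E) Extraordinary vertices and edges.} Let $n\ge3$, $n\neq4$. Glue $n$ quadrants cyclically along rays $R_i$, $i\in\mathbb Z/n\mathbb Z$, to form a cone, and let $\K_s$ be the union of the $n$ squares $[0,s]^2$ at its apex. The parameter domain is $\K_M\times[0,M]^{d-2}$, with an integer $M\ge1/(Lh)$. It is mapped onto $\Sigma$ by a map $\bG$ such that $\bG/h$ is $L$-bi-Lipschitz for the path metric. The elements are the images of the unit cubes, and at most $NM^{d-2}$ of them are irregular. The others are parametrized by $\bG$ and glued to all their regular neighbours.

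\medskip
Configuration (E) describes a neighbourhood of an extraordinary vertex ($d=2$) or edge ($d=3$) in a uniformly refined mesh. For $d=3$, $N$ counts irregular elements per cross-section. Below, $c$ and $C$ denote positive constants that depend only on $p$, $q$, $L$, and on $\Sigma$ in (S) or $n$ in (E).

\subsection{The approximation error}

Let $m\in\{0,1,2\}$ and $2\le q\le\infty$. Put $|u|_m=\sum_{i\le m}|\nabla^iu|$, where $\nabla$ is the tangential gradient, applied elementwise and componentwise. Let $\|u\|_{m,q}$ be the $L^q$ norm of $|u|_m$ over the regular elements only, and set
\[
E_j(\V)=\max_{|\alpha|\le j}\ \inf_{v\in\V}\|x^\alpha-v\|_{m,q}.
\]
Here $x^\alpha$ is a monomial in the physical coordinates. A lower bound for $E_j(\V)$ is thus a lower bound for the error of every numerical method in $\V$, for one of finitely many fixed polynomials. For $b\ge1$ and $0<\rho\le1$ we write
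\[
\Lambda_b(\rho)=\begin{cases}\rho^{2/q-b}&\text{if } bq>2,\\ (\log(2/\rho))^{1/2}&\text{if } b=1,\ q=2.\end{cases}
\]

\subsection{Relation to existing constructions}

The spaces analysed in \cite{STV} have type $(p,p-1)$ once the elements along the $C^0$ lines are declared irregular, so $N$ is of order $1/h$. The same count applies to the $G^1$ multi-patch spaces of \cite{CST,HTT}, because parametric derivatives jump across the interfaces. For subdivision spaces, and for the constructions in \cite{KTC,TT,ZT}, a bounded number of rings around each extraordinary vertex is irregular. Multi-sided caps, triangles, T-junctions and non-polynomial functions are all allowed in the irregular part.

\section{Approximation error and the shape of mesh lines}\label{sec:lines}

Fix $2\le j\le p$, a number $E>E_j(\V)$, and $v_\alpha\in\V$ with $\|x^\alpha-v_\alpha\|_{m,q}\le E$ for $|\alpha|\le j$. Let $\bv\in\V^D$ collect the approximants of the coordinate functions. For a regular element put
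\[
\epsilon_Q=\frac{h_Q^m}{|Q|}\sum_{|\alpha|\le j}\int_Q|x^\alpha-v_\alpha|_m,\qquad e_Q=h_Q^{-j}\epsilon_Q,\qquad P_Q=h_Q^{-1}\,\bv\circ F_Q\in\Pp^D .
\]
By H\"older's inequality,
\begin{equation}\label{eq:sum}
\big\|\big(h_Q^{\,j-m+d/q}e_Q\big)_Q\big\|_{\ell^q}\le CE .
\end{equation}

\subsection{Estimates on one element}

\begin{lemma}\label{lem:element}
There is $e_0\in(0,1)$ such that the following holds if $e_Q\le e_0$.
\begin{itemize}
\item[(a)] The oscillation of $P_Q-F_Q/h_Q$ on $[0,1]^d$ is at most $Ce_Q^{1/4}$.
\item[(b)] All derivatives of $P_Q$ are bounded by $C$, and $|DP_Q\,u|\ge c|u|$ for all vectors $u$.
\item[(c)] Let $g(t)$ be the restriction of $P_Q$ to a segment parallel to a coordinate axis. Let $t_0\in[0,1]$, and let $u_1,\dots,u_i$ be unit vectors, $i\le j$. If $\prod_l u_l\cdot(g(t)-g(t_0))$ is expanded in powers of $t-t_0$, all coefficients of order greater than $p$ are bounded by $Ce_Q$.
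\end{itemize}
\end{lemma}

\begin{proof}
We pull all functions back to the unit cube and denote its $L^1$ norm by $\|\cdot\|$. By Poincar\'e's inequality, used $m$ times, there are affine functions $A_\alpha$ on $\R^D$ with
\[
\|x^\alpha-v_\alpha-A_\alpha(x)\|\le C\epsilon_Q,\qquad|\nabla A_\alpha|\le e_Q .
\]
For $m\le1$ we can take $A_\alpha$ constant. For $m=2$ its gradient is the mean of $\nabla(x^\alpha-v_\alpha)$ over $Q$, which is bounded by $h_Q^{-2}\epsilon_Q\le e_Q$.

The cases $|\alpha|=1$ give $\|(I-A)x-\bv-b\|\le C\epsilon_Q$ for a vector $b$ and a matrix $A$ with $|A|\le Ce_Q$. Hence $\tilde x=(I-A)^{-1}(\bv+b)\in\Pp^D$ satisfies $\|x-\tilde x\|\le C\epsilon_Q$. Replacing $A_\alpha(x)$ by $A_\alpha(\tilde x)$, we see that every $x^\alpha$ with $|\alpha|\le j$ is within $C\epsilon_Q$ of $\Pp$.

Put $y=(x-F_Q(0))/h_Q$ and $\tilde y=(\tilde x-F_Q(0))/h_Q$. Then $y$ is bounded and $L$-bi-Lipschitz, and $\|y-\tilde y\|\le Ce_Q$. So the polynomial $\tilde y$ and all its derivatives are bounded. The Lipschitz function $y-\tilde y$ is therefore bounded by $Ce_Q^{1/(d+1)}$. Since $P_Q-(I-A)\tilde y$ is constant, (a) follows.

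For a unit vector $u$ and a point $\xi$ at distance at least $\delta$ from the boundary of the cube,
\[
\delta/L\le|y(\xi+\delta u)-y(\xi)|\le\delta\,|D\tilde y(\xi)u|+C\delta^2+Ce_Q^{1/4}.
\]
We choose $\delta$ small and then $e_0$ small. As $D\tilde y$ is Lipschitz, (b) follows on the whole cube.

Finally, $y^\alpha$ is within $Ch_Q^{-j}\epsilon_Q=Ce_Q$ of $\Pp$ for $|\alpha|\le j$, and so is $\tilde y^\alpha$. By equivalence of norms on polynomials of bounded degree, the derivatives of $\tilde y^\alpha$ of order greater than $p$ in one variable are bounded by $Ce_Q$. The product in (c) is a combination of the $\tilde y^\alpha$ with bounded coefficients.
\end{proof}

For a curve $g$ we define the matrix
\[
\mathcal R(g)=\sum_{i=1}^{p}\binom{p+1}{i}\,g^{(i)}\otimes g^{(p+1-i)} .
\]

\begin{lemma}\label{lem:consequences}
Let $e_Q\le e_0$ and let $g$ be as in Lemma~\ref{lem:element}(c).
\begin{itemize}
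\item[(a)] If $j=\lfloor p/2\rfloor+1$, then $|(g'/|g'|)'|\le Ce_Q^{1/a}$, where $a=\lceil p/2\rceil$.
\item[(b)] If $j=k+1$, then $|g^{(r+1)}|\le Ce_Q^{\vartheta}$, where $\vartheta=1/(pk(k+1))\le1/4$.
\item[(c)] If $j=2$, then $|\mathcal R(g)|\le Ce_Q$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $\nu$ be the part of $g''(t_0)$ normal to $g'(t_0)$, and assume $\nu\ne0$. Apply Lemma~\ref{lem:element}(c) with $a$ copies of $\nu/|\nu|$ and $p+1-2a\in\{0,1\}$ copies of the unit tangent. These are $j$ vectors in all. The coefficient of order $p+1$ is $(|\nu|/2)^a|g'(t_0)|^{p+1-2a}$, so $|\nu|\le Ce_Q^{1/a}$.

(b) Let $X(t)=\sum_i X_i(t-t_0)^i$ be a component of $g(t)-g(t_0)$. For $\lambda\ge1$, Lemma~\ref{lem:element} gives
\[
\max_{|t-t_0|\le\lambda}|X(t)|^{k+1}\le C\big(\lambda^p+e_Q\lambda^{(k+1)p}\big).
\]
Take $\lambda=e_Q^{-1/(kp)}$, or let $\lambda\to\infty$ if $e_Q=0$. Then $|X_{r+1}|\lambda^{r+1}\le C\lambda^{p/(k+1)}$. Since $(k+1)(r+1)\ge p+1$, we get $|X_{r+1}|\le C\lambda^{-1/(k+1)}$.

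(c) $\mathcal R(g)(t_0)$ is the derivative of order $p+1$ of $(g-g(t_0))\otimes(g-g(t_0))$ at $t_0$.
\end{proof}

A \emph{strip} is a sequence of regular elements, each glued to the next, that enters and leaves every element through opposite facets. It is parametrized over $I\times[0,1]^{d-1}$, with one unit interval of $I$ for each element. Fixing the transversal coordinates in $(0,1)$ gives a \emph{mesh line} $\gamma:I\to\Sigma$. On a quasi-uniform mesh we call $g=\bv\circ\gamma/h$ the \emph{companion} of $\gamma$. It is a $C^r$ spline curve of degree $p$. If $e_Q\le e\le e_0$ along the strip, then Lemma~\ref{lem:element}(a) gives
\begin{equation}\label{eq:companion}
|(g-\gamma/h)(t)-(g-\gamma/h)(t')|\le Ce^{1/4}(1+|t-t'|).
\end{equation}

\subsection{Mesh lines of maximally smooth splines}

For $r=p-1$ the companion belongs to $W^{p,\infty}$, and Lemma~\ref{lem:consequences}(c) becomes a differential inequality along the whole line. We show that its solutions are nearly straight on all small scales but one.

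\begin{lemma}\label{lem:flat}
Let $p\ge3$ and $g\in W^{p,\infty}(-1,1)^D$, with $|g'|\le C$ and $\int_{-1}^1|\mathcal R(g)|\le C$. There is $\omega\ge2$ such that, for every $0<\sigma\le1/4$, the arc $g([-\sigma,\sigma])$ lies within distance
\[
C'\sigma\min\{(\sigma\omega)^{1/2},(\sigma\omega)^{-1/2}\}
\]
of a straight line. The constant $C'$ depends only on $p$ and $C$.
\end{lemma}

\begin{proof}
\emph{Step 1: an interior estimate.} Let $\nu\ge2$ and
\[
\mathcal A(g)=\sum_{i=1}^{2\nu-1}\alpha_i\,g^{(i)}\cdot g^{(2\nu-i)},
\]
with fixed coefficients such that $\sum(-1)^i\alpha_i\ne0$. We claim that bounds for $|g'|$ and $\int_{-1}^1|\mathcal A(g)|$ imply a bound for $g'$ in $H^{\nu-1}(-\frac12,\frac12)$.

Take a smooth $\phi\ge0$ with compact support in $(-1,1)$ that equals $1$ on $[-\frac12,\frac12]$, and put $I_i=\|\phi^ig^{(i)}\|_{L^2}$. In $\int\phi^{2\nu}\mathcal A(g)$ we integrate by parts until no factor carries more than $\nu$ derivatives. The terms in which $\phi$ is not differentiated add up to $\pm I_\nu^2\sum(-1)^i\alpha_i$. Every other term is a multiple of $\int(\phi^{2\nu})^{(l)}g^{(i)}\cdot g^{(i')}$ with $l\ge1$, $1\le i,i'\le\nu$ and $i+i'+l=2\nu$. It is bounded by $CI_iI_{i'}$, where $\min(i,i')<\nu$.

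Another integration by parts gives $I_i^2\le I_{i-1}I_{i+1}+CI_{i-1}I_i$ for $1<i<\nu$. Since $I_1\le C$, induction yields $I_i\le\delta I_{i+1}+C_\delta$ for all $i<\nu$ and $\delta>0$. The lower-order terms can thus be absorbed, which proves the claim. In particular $g'$ is bounded in $C^{1/2}$.

\emph{Step 2: odd $p$.} Apply Step 1 to the trace of $\mathcal R(g)$, with $2\nu=p+1$. The alternating sum of the coefficients is $-2$. Hence $g$ stays within $C|t|^{3/2}$ of its tangent at $0$, and we take $\omega=2$.

\emph{Step 3: even $p=2\nu$.} Put $\beta_i=\binom pi-(-1)^i$, so that $\beta_0=\beta_p=0$ and $\beta_i+\beta_{i-1}=\binom{p+1}i$. Define
\[
B(x,y)=\sum_{i=1}^{p-1}\beta_i\,x^{(i)}y^{(p-i)},\qquad \mathcal B(g)=\big(B(g_a,g_b)\big)_{a,b}.
\]
Then $\mathcal B(g)'=\mathcal R(g)$, so $\mathcal B(g)$ stays within $C$ of a constant matrix $B_0$. Let $\omega=\max\{2,|B_0|^{1/(p-2)}\}$ and $\hat g(t)=\omega g(t/\omega)$. We have
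\[
\mathcal B(\hat g)=\hat B+O(\omega^{2-p}),\qquad \hat B=\omega^{2-p}B_0,\qquad|\hat B|\le1 .
\]
Since $\sum(-1)^i\beta_i=-(p+1)$, Step 1 shows that $u=\hat g'$ is bounded in $H^{\nu-1}$ on every unit interval in $[-3\omega/4,3\omega/4]$. As in Step 2, this proves the assertion when $\sigma\omega\le1$.

Now let $\sigma\omega>1$, so that $|\hat B|=1$. The symbol $\tilde B(\xi,\eta)=\sum\beta_i\xi^i\eta^{p-i}$ is divisible by $\xi\eta$ and satisfies
\[
(\xi+\eta)\tilde B(\xi,\eta)=(\xi+\eta)^{p+1}-\xi^{p+1}-\eta^{p+1}.
\]
On the plane $\xi+\eta+\zeta=0$ we therefore have $\zeta\tilde B(\xi,\eta)=\xi^{p+1}+\eta^{p+1}+\zeta^{p+1}$, which is symmetric. Hence $\zeta\tilde B(\xi,\eta)-\eta\tilde B(\xi,\zeta)$ is divisible by $\xi\eta\zeta(\xi+\eta+\zeta)$. This means that
\begin{equation}\label{eq:trilinear}
B(x,y)z'-B(x,z)y'=\big(T(x',y',z')\big)',
\end{equation}
where $T$ is a trilinear differential expression with constant coefficients and total order $2\nu-3$.

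Fix a smooth $\psi\ge0$ with integral $1$ and support in $[-1,1]$. Let $\lambda=(\sigma\omega)^{1/2}$, $\psi_\lambda=\psi(\cdot/\lambda)/\lambda$ and $\bar u=\psi_\lambda*u$. We convolve \eqref{eq:trilinear}, for three components of $\hat g$, with $\psi_\lambda$ and move the outer derivative onto $\psi_\lambda$. After further integrations by parts, each term on the right has at most one factor with $\nu-1$ derivatives of $u$. The other factors have fewer derivatives and are bounded. Thus
\[
|\hat B_{ab}\,\bar u_c(t)-\hat B_{ac}\,\bar u_b(t)|\le C/\lambda\qquad\text{for }|t|\le\omega/4 .
\]
Some row of $\hat B$ has length at least $c$, and $\bar u(t)$ lies within $C/\lambda$ of the line spanned by this row. Moreover $\bar u=(\psi_\lambda*\hat g)'$ and $|\psi_\lambda*\hat g-\hat g|\le C\lambda$. So $\hat g([-\sigma\omega,\sigma\omega])$ lies within $C(\sigma\omega/\lambda+\lambda)=2C(\sigma\omega)^{1/2}$ of a straight line. Division by $\omega$ completes the proof.
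\end{proof}

\section{Bending of mesh lines}\label{sec:bending}

We first reduce $d=3$ to a single \emph{layer} $\K_M\times[i,i+1]$. At least half of the layers contain at most $2N$ irregular elements. By \eqref{eq:sum} and $M\ge1/(Lh)$, one of these satisfies
\begin{equation}\label{eq:layer}
\|(e_Q)\|_{\ell^q}\le Ch^{m-j-2/q}E ,
\end{equation}
where $Q$ runs through its regular elements. From now on we consider only this layer, its two mesh directions, and mesh lines at its mid-height, and we write $N$ for $2N$. For $d=2$, \eqref{eq:layer} holds for the whole mesh.

Let $0<\eta\le e_0$. If $e_Q\le\eta$, let $\kappa_Q$ be the maximum of $|(g'/|g'|)'|$ over the coordinate curves $g$ of $P_Q$ in the two mesh directions. We assign the \emph{weight}
\[
w_Q=\begin{cases}1&\text{if $Q$ is irregular or }e_Q>\eta,\\ \min\{1,\kappa_Q/\eta\}&\text{otherwise.}\end{cases}
\]
A strip of total weight less than $1$ is called \emph{good}, and so are its mesh lines. The companion of a good line $\gamma$ is $C^1$, and its unit tangent varies by less than $\eta$. Let $\tau$ be this tangent at any one point. By \eqref{eq:companion},
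\begin{equation}\label{eq:straight}
\big|(\gamma(t)-\gamma(t'))/h-l\,\tau\big|\le\varepsilon(1+|t-t'|)\quad\text{for some $l$ with }\ c\le\frac{l}{t-t'}\le C .
\end{equation}
Here $\varepsilon=C\eta^{1/4}$ is as small as we please, while $c$ and $C$ do not depend on $\eta$.

\begin{proposition}\label{prop:bending}
In both configurations there are constants $\eta,c_0,C_0>0$ with the following property. For every $s$ with $C_0N\le s\le c_0/h$ there is a set $\mathcal N_s$ of at most $Cs^2$ regular elements whose total weight is at least $cs$. In \textup{(E)} these elements lie over $\K_s$.
\end{proposition}

\subsection{Extraordinary vertices and edges}

Since $n\ge3$ and $n\ne4$, the rays $R_0$, $R_2$, $R_4$ are distinct. The two quadrants at $R_1$ form a half-plane with boundary $R_0\cup R_2$. The two at $R_3$ form a half-plane with boundary $R_4\cup R_2$. In each half-plane consider the $b$-th row of elements parallel to the boundary. Let $\gamma_b$ and $\gamma_b'$ be the images under $\bG$ of the midlines of these rows. For $t\ge0$ both follow $R_2$, at parametric distance less than $b$. For $t\le0$ the first follows $R_0$ and the second follows $R_4$.

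\begin{lemma}\label{lem:tripod}
There is $\beta\in(0,1)$, depending only on $L$, such that for $s\le M$ and $b,b'\le\beta s$ the arcs $\gamma_b([-s,s])$ and $\gamma'_{b'}([-s,s])$ cannot both lie within $\beta sh$ of straight lines.
\end{lemma}

\begin{proof}
Suppose they do. Both straight lines pass within $C\beta sh$ of the image $O$ of the apex and of the image of the point at distance $s$ on $R_2$. These two points are at least $sh/L$ apart. So the images of the segments of length $s$ of $R_0$, $R_2$, $R_4$ all lie within $C\beta sh$ of one straight line through $O$.

Project these three arcs onto that line. For small $\beta$ their endpoints project to distance at least $sh/(2L)$ from $O$, and two of them to the same side. These two arcs contain points with the same projection, at distance $sh/(2L)$ from $O$. The two points are within $C\beta sh$ of each other. But they come from different rays, at distance at least $s/(2L^2)$ from the apex, so they are at least $sh/(2L^3)$ apart. This is impossible for small $\beta$.
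\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bending} in \textup{(E)}]
We may take $s$ to be an integer. Choose $\eta$ so that $\varepsilon\le\beta/3$. If the elements over $\K_s$ had total weight less than $\lfloor\beta s\rfloor$, each half-plane would contain a good row with $b\le\beta s$. By \eqref{eq:straight} this contradicts Lemma~\ref{lem:tripod}. The irregular elements contribute at most $N\le s/C_0$ to the total weight.
\end{proof}

\subsection{Closed surfaces}

In (S) the irregular elements may be scattered, and no single one need be surrounded by a large regular annulus. We show that a mesh whose lines bend too little defines a cross field without singularities on a coarser scale. The description of cross fields by quartic quantities is standard in mesh generation \cite{Beaufort,Lei}.

\begin{proof}[Proof of Proposition~\ref{prop:bending} in \textup{(S)}]
Dilate $\Sigma$ so that $h=1$. Let $W(x,\rho)$ be the total weight of the elements that meet the ball $B(x,\rho)$. We show that, for a small $\delta>0$, the assumption
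\begin{equation}\label{eq:small}
W(x,s)\le\delta s\qquad\text{for all }x\in\Sigma
\end{equation}
implies $\chi(\Sigma)=0$. This suffices, because a ball of radius $s$ meets at most $Cs^2$ regular elements and the irregular ones contribute at most $N\le\delta s/2$.

At an interior point $y$ of a regular element with $e_Q\le\eta$, the normalized columns $\tau_1(y),\tau_2(y)$ of $DP_Q$ are called the directions of the two mesh lines through $y$. Angles are taken between unoriented directions. By Lemma~\ref{lem:element}(b), $\tau_1$ and $\tau_2$ make an angle of at least $10\theta$, for some $\theta\in(0,\pi/20]$ independent of $\eta$.

The remaining constants are chosen in the order $K,\varepsilon,\delta',\delta,C_0$. We take $c_0$ so small that, in each ball of radius $4s$ centred on $\Sigma$, the surface is a graph of slope at most $\varepsilon$ over the tangent plane at the centre. By Lemma~\ref{lem:element}(a) and Markov's inequality, the directions $\tau_i$ are within $C\varepsilon$ of this plane.

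A mesh line through $y$ is called \emph{$\lambda$-good} if it continues, in a good strip, for $\lceil K(\lambda+1)\rceil$ elements on either side of the element containing $y$. We only use $\lambda\le s/(CK)$, with $C$ large enough for all lines below to stay in such a ball.

\emph{Step 1: lines are nearly parallel or transversal.} Consider two $\lambda$-good lines through points $y,y'$ with $|y-y'|\le L\lambda$, whose directions make an angle of at least $\theta$. We claim that they cross and that the angle is at least $9\theta$.

Project onto the tangent plane at $y$ and use the two directions as coordinate axes. Both points lie in a centred square of half-side $C_1(\lambda+1)$, with $C_1$ depending only on $L$ and $\theta$. Choose $K\ge2$ large and then $\varepsilon$ small. By \eqref{eq:straight}, one line crosses the square of twice that size from left to right, and the other from bottom to top. So they meet. They do not run in the same direction at the meeting point, since the angle would then be at most $2\varepsilon$. Hence they are the two coordinate lines of one element there, and the angle is at least $10\theta-2\varepsilon$.

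\emph{Step 2: counting lines that are not good.} Take a regular element and a mesh direction whose lines are not $\lambda$-good. Walk from this element along the strip. Stop when the accumulated weight reaches $1/2$, or at an edge that is not glued; in the second case append an irregular element meeting that edge. In at least one of the two senses the walk stops within $CK(\lambda+1)$ steps. Such a walk has weight at least $1/2$, and without its last element it is a good strip.

Fix an element $Q^*$. A walk containing $Q^*$ either starts there or reaches it through one of at most $C$ edges, and each edge determines the strip backwards. This has two consequences.
\begin{itemize}
\item[(i)] $Q^*$ belongs to at most $CK(\lambda+1)$ walks.
\item[(ii)] Among the walks that start by crossing a given good line $\ell$, at most $C$ contain $Q^*$.
\end{itemize}
For (ii), note that the midline of a good backward strip is transversal to $\ell$ if it crosses $\ell$. By \eqref{eq:straight}, all their crossings then lie within a bounded parameter distance of each other.

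\emph{Step 3: the lines crossing a generic line are nearly parallel.} Call $z\in\Sigma$ \emph{light} if $W(z,\rho)\le\delta'\rho$ for $1\le\rho\le s/2$. Let $\ell$ be a good line consisting of light points. Let $z,z'\in\ell$ be interior points of elements, at parameter distance at most $\lambda$, such that the crossing lines at $z$ and $z'$ are $\lambda$-good. We claim that their directions make an angle less than $\theta$.

By Lemma~\ref{lem:element}(b) the crossing direction is Lipschitz along $\ell$, so the claim holds for $\lambda\le c$. We pass from $2\lambda/3$ to $\lambda$, and may assume that the parameter distance exceeds $2\lambda/3$. The points between $z$ and $z'$ that are within $2\lambda/3$ of both form an interval of length at least $\lambda/3$. This interval meets at least $(\lambda+1)/4$ elements of the strip. By (ii), the crossing lines fail to be $\lambda$-good in at most
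\[
C\,W\big(z,CK(\lambda+1)\big)\le C\delta'K(\lambda+1)
\]
of them, which is less than $(\lambda+1)/4$ for small $\delta'$. So the interval contains a point with a $\lambda$-good crossing line. The induction hypothesis, used twice, bounds the angle at $z$ and $z'$ by $2\theta$. Step 1 improves this to less than $\theta$.

\emph{Step 4: most points are generic.} Let $s_1$ be a small multiple of $s$, depending on $K$, and put $\lambda_1=K(2s_1+1)+1$. We have $s_1\ge1$ if $C_0$ is large. Fix $x\in\Sigma$. Call $y\in\Sigma\cap B(x,s_1)$ \emph{generic} if both lines through $y$ are $2\lambda_1$-good and the corresponding portions of them consist of light points. By the choice of $s_1$, these portions lie in $B(x,s/4)$. In this step $C$ may depend on $K$.

By (i) and \eqref{eq:small}, the points whose lines are not both $2\lambda_1$-good, including the points of irregular elements, fill an area of at most $C\delta s^2$.

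By Vitali's covering lemma, the points of $B(x,s/4)$ that are not light lie in balls $B(z_l,5\rho_l)$ such that the balls $B(z_l,\rho_l)\subset B(x,s)$ are disjoint, $\rho_l\ge1$, and $W(z_l,\rho_l)>\delta'\rho_l$. An element meets at most $C$ of the disjoint balls, so $\sum\rho_l\le C\delta s/\delta'$. A line that meets $B(z_l,5\rho_l)$ either starts in that ball or passes through one of the at most $C\rho_l$ regular elements that meet its boundary. The starting points of such lines fill an area of at most $Cs\rho_l$.

Altogether the points that are not generic have area at most $C(\delta/\delta')s^2$. For small $\delta$ this is less than one tenth of the area of $\Sigma\cap B(x,s_1)$.

\emph{Step 5: the cross field.} Let $y,y'$ be generic, with lines $\ell_1,\ell_2$ and $\ell_1',\ell_2'$. We may label them so that $\tau_2(y')$ makes an angle of at least $5\theta$ with $\tau_1(y)$. By Step 1, $\ell_2'$ crosses $\ell_1$ within parameter distance $\lambda_1$ of $y$ and of $y'$, and it is $\lambda_1$-good at the crossing. Step 3 along $\ell_1$ shows that $\tau_2(y)$ and $\tau_2(y')$ make an angle less than $\theta+\varepsilon$. Consequently $\ell_1'$ crosses $\ell_2$, and Step 3 along $\ell_2$ gives the same bound for $\tau_1(y)$ and $\tau_1(y')$.

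Orient $\Sigma$, regard $T_x\Sigma$ as a complex line, and let $\pi_x$ be the orthogonal projection onto it. Define
\[
\Psi(x)=\int_{\Sigma\cap B(x,s_1)}(\pi_x\tau_1(y))^{\otimes2}\otimes(\pi_x\tau_2(y))^{\otimes2}\,dy\ \in\ (T_x\Sigma)^{\otimes4},
\]
where the integrand is zero if the $\tau_i(y)$ are not defined. The integrand does not depend on the signs or the order of the $\tau_i$. So $\Psi$ is a continuous section of the complex line bundle $(T\Sigma)^{\otimes4}$.

The integrand has modulus at most $1$. At generic points its modulus is at least $1-C\varepsilon$, and its arguments differ by at most $4\theta+C\varepsilon<\pi/4$. Since nine tenths of the points are generic, $\Psi(x)\ne0$. Hence the Euler number $4\chi(\Sigma)$ of the bundle vanishes.
\end{proof}

\section{Lower bounds for the approximation error}\label{sec:lower}

\subsection{Quasi-uniform meshes}

\begin{theorem}\label{thm:c1}
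Let $\V$ have type $(p,1)$ in configuration \textup{(S)} or \textup{(E)}, and let $N\le c/h$. Then
\[
E_{\lfloor p/2\rfloor+1}(\V)\ge c\,h^{p+1-m}\,\Lambda_{\lceil p/2\rceil}(Nh).
\]
In particular, if a family of such spaces approximates polynomials with the optimal order $h^{p+1-m}$, then $Nh$ is bounded away from zero.
\end{theorem}

\begin{proof}
Let $j=\lfloor p/2\rfloor+1$ and $a=p+1-j$. Lemma~\ref{lem:consequences}(a) gives $w_Q\le Ce_Q^{1/a}$ on all regular elements. By Proposition~\ref{prop:bending},
\begin{equation}\label{eq:mass}
\sum_{Q\in\mathcal N_s}e_Q^{1/a}\ge cs\qquad\text{for }C_0N\le s\le c_0/h .
\end{equation}
As $\mathcal N_s$ has at most $Cs^2$ members, H\"older's inequality gives $\|(e_Q)\|_{\ell^q}\ge cs^{2/q-a}$. Take $s=C_0N$, use \eqref{eq:layer}, and let $E$ decrease to $E_j(\V)$. This proves the theorem unless $p=q=2$.

In that case $a=1$. Arrange the $e_Q$ in decreasing order. By \eqref{eq:mass}, the mean of the first $i$ terms is at least $ci^{-1/2}$ for $CN^2\le i\le ch^{-2}$. Hardy's inequality gives $\sum e_Q^2\ge c\log(2/(Nh))$, and we conclude by \eqref{eq:layer}.
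\end{proof}

\begin{theorem}\label{thm:bounded}
Let $\V$ have type $(p,r)$ in configuration \textup{(S)} or \textup{(E)}, and let $N\le ch^{-1/2}$. Then, with $A=2rpk(k+1)$,
\[
E_{k+1}(\V)\ge c\,N^{-A}\,h^{k+1-m+2/q}.
\]
\end{theorem}

\begin{proof}
Let $j=k+1$ and $e=\max e_Q$. By \eqref{eq:layer} it suffices to show $e\ge cN^{-A}$, so we may assume $e\le\eta$. Put $s=\lambda N^2$ and $s'=\lambda s$, with a large integer constant $\lambda$.

For $Q\in\mathcal N_s$ and a mesh direction, let $i\le s'$ be the largest number of elements for which the strip continues on both sides of $Q$. A companion $g$ in this strip is $C^r$ on an interval of length $2i+1$. It satisfies $|g'|\le C$ and, by Lemma~\ref{lem:consequences}(b), $|g^{(r+1)}|\le Ce^\vartheta$. The Landau--Kolmogorov inequality on this interval gives
\[
|g''|\le C\big((i+1)^{-1}+(s')^{r-1}e^\vartheta\big).
\]
If $i<s'$, the strip ends at one of at most $CN$ unglued facets, since in (E) the outer boundary is too far away. So each value $i<s'$ occurs at most $CN$ times. Proposition~\ref{prop:bending} now yields
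\[
cs\le\sum_{Q\in\mathcal N_s}w_Q\le C\big(N\log(2s')+s^2/s'+s^2(s')^{r-1}e^\vartheta\big).
\]
For large $\lambda$ the first two terms on the right contribute at most $cs/2$. Hence $e^\vartheta\ge cN^{-2r}$.
\end{proof}

\begin{theorem}\label{thm:max}
Let $\V$ have type $(p,p-1)$ in configuration \textup{(E)}, and let $N\le c/h$. Then
\[
E_2(\V)\ge c\,h^{p+1-m}\,\Lambda_{p-1}(Nh).
\]
For $p\le3$ this also holds in configuration \textup{(S)}.
\end{theorem}

\begin{proof}
For $p\le3$ this is Theorem~\ref{thm:c1}. Let $p\ge4$ and $j=2$. Let $K\ge4$ be a large constant, and let $S$ be a large constant multiple of $N$ such that $b_0=\lfloor\beta K^{-5}S\rfloor\ge2N$. We claim that
\begin{equation}\label{eq:claim}
\sum_{Q\text{ regular, over }\K_S}e_Q>\tfrac12\,b_0\,S^{2-p}.
\end{equation}

Suppose not. In each half-plane of Lemma~\ref{lem:tripod}, at least half of the first $b_0$ rows are free of irregular elements. One of them satisfies $\sum e_Q\le S^{2-p}\le e_0$ for $|t|\le S$. Let $g$ be the companion of its midline and put $\tilde g(t)=g(St)/S$. By Lemmas~\ref{lem:element}(b) and~\ref{lem:consequences}(c),
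\[
|\tilde g'|\le C,\qquad\int_{-1}^1|\mathcal R(\tilde g)|=S^{p-2}\int_{-S}^S|\mathcal R(g)|\le C .
\]
Lemma~\ref{lem:flat} provides numbers $\omega,\omega'$ for the two rows. For at least one $\sigma\in\{K^{-1},K^{-3},K^{-5}\}$, neither $\sigma\omega$ nor $\sigma\omega'$ lies in $(K^{-1},K)$.

On $[-\sigma S,\sigma S]$ both companions are then within $CK^{-1/2}\sigma S$ of straight lines. We choose $K$ large and then $S/N$ large. By \eqref{eq:companion}, both mesh lines are within $\beta\sigma Sh$ of straight lines. This contradicts Lemma~\ref{lem:tripod} with $s=\sigma S$ and proves \eqref{eq:claim}.

H\"older's inequality turns \eqref{eq:claim} into $\|(e_Q)\|_{\ell^q}\ge cN^{2/q-(p-1)}$, and \eqref{eq:layer} completes the proof.
\end{proof}

\subsection{Graded meshes}

We now let the elements shrink towards the extraordinary vertex. Consider configuration (E) with $d=2$ and arbitrary sizes $h_Q$ in Definition~\ref{def:mesh}. Put $H_s=\operatorname{diam}\bG(\K_s)$. In place of the bi-Lipschitz condition on $\bG$ we assume, for some $\alpha\in(0,1]$, that
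\begin{equation}\label{eq:graded}
L^{-1}\Big(\frac{\operatorname{dist}(\xi,\xi')}{s}\Big)^{1/\alpha}\le\frac{|\bG(\xi)-\bG(\xi')|}{H_s}\le L\Big(\frac{\operatorname{dist}(\xi,\xi')}{s}\Big)^{\alpha}
\end{equation}
for $\xi,\xi'\in\K_s$ and $1\le s\le M$. This includes every power-law grading. The constants may now depend on $\alpha$.

\begin{theorem}\label{thm:graded}
Under \eqref{eq:graded}, if $\V$ has type $(p,r)$ and $N\le cM$, then
\[
E_{k+1}(\V)\ge c\,N^{-A'}H_1^{\,k+1-m+2/q},
\]
where $A'$ depends only on $p$ and $\alpha$.
\end{theorem}

\begin{proof}
Let $j=k+1$ and $s=\lambda N$ with a large integer $\lambda$. Let $e$ be the largest $e_Q$ over $\K_s$. Choose rows $b,b'\le N+1$ without irregular elements in the two half-planes.

Assume $e\le e_0$. By Lemmas~\ref{lem:element}(a) and~\ref{lem:consequences}(b) and Taylor's formula, $\gamma_b$ and $\gamma'_{b'}$ are within $Cs^{r+1}e^\vartheta H_s$ of polynomial curves of degree $r$ on $[-s,s]$. On $[0,s]$ the two lines are within $C\lambda^{-\alpha}H_s$ of each other, by \eqref{eq:graded}. A bound for the difference of the polynomials on $[0,s]$ extends to $[-s,s]$, up to a constant factor. At $t=-s$, however, the lines follow different rays and are at least $cH_s$ apart. Thus
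\[
c\le C\big(\lambda^{-\alpha}+s^{r+1}e^\vartheta\big).
\]
For large $\lambda$ we obtain $e\ge cN^{-(r+1)/\vartheta}$, and this bound is trivial if $e>e_0$. Finally, $h_Q\ge cs^{-1/\alpha}H_1$ over $\K_s$, and we conclude by \eqref{eq:sum}.
\end{proof}

With bounded $N$, an error of order $h^{p+1-m}$ therefore requires
\[
H_1\le Ch^{(p+1-m)/(k+1-m+2/q)}.
\]
For $C^2$ bicubics and the $L^2$ norm the exponent is $4/3$. Restrictions of this kind were found in \cite{Tak} for self-similar rings. Theorem~\ref{thm:graded} shows that they do not depend on self-similarity.

\section{Sharpness of the bounds}\label{sec:upper}

We use the spaces of \cite{STV} with shortened $C^0$ lines. The geometry map has degree $r+1$ near the vertex, so that polynomials of degree $k$ are reproduced; this idea goes back to Prautzsch \cite{Pra}. The $C^0$ lines are then removed by blending in physical coordinates, as in \cite{KTC}.

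\begin{theorem}\label{thm:upper}
Let $\Sigma$ be as in \textup{(S)}, or let $n$ and $d$ be as in \textup{(E)}. There are constants $L,N_0,c$, and in the second case a fixed domain $\Sigma\subset\R^d$, with the following property. For $h$ a negative power of two and $N_0\le N\le c/h$, there are a mesh in the given configuration and a space $\V\subset C^r(\Sigma)$ of type $(p,r)$, with $\dim\V\le Ch^{-d}$, such that
\[
\inf_{v\in\V}\|f-v\|_{W^{m,q}(\Sigma)}\le C_f\,h^{p+1-m}\,\Lambda_{p-k}(Nh)
\]
for every smooth $f$. In \textup{(E)} the space contains the linear functions.
\end{theorem}

\begin{proof}
Here the parametric elements have side $h$, and we first take $d=2$. Let $\rho$ be a power of two with $Ch\le\rho\le1/100$.

\emph{Step 1: the geometry map at a vertex.} Let $\theta=2\pi/n$ and $u_i=(\cos i\theta,\sin i\theta)$. In the half-plane around $R_i$ use coordinates $x\ge0$ along $R_i$ and $y\in\R$. The piecewise linear map
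\[
\bG_0(x,y)=(x+|y|\cos\theta)\,u_i+y\sin\theta\,u_i^\perp
\]
is a bi-Lipschitz homeomorphism from the cone onto the plane.

Convolve $|y|$ with the average of the normalized uniform B-spline of degree $r-1$ on $[0,r]$ and its mirror image. The result is a $C^r$ spline of degree $r+1$ with integer knots. We write it as $|y|+\tau(y)$, where $\tau$ is supported in $[-r,r]$. Let $\phi$ be a $C^r$ spline of degree $r+1$ with dyadic knots that equals $0$ for $x\le1$ and $1$ for $x\ge2$. For a small power of two $\delta$ put
\[
\Delta(x,y)=\sum_{\lambda=\rho,2\rho,4\rho,\dots}\Big(\phi\Big(\frac x\lambda\Big)-\phi\Big(\frac x{2\lambda}\Big)\Big)\,\delta\lambda\,\tau\Big(\frac y{\delta\lambda}\Big).
\]
This function is supported in the sector $|y|\le r\delta x$ and satisfies $|\partial_x\Delta|\le C\delta$ and $|\partial_y\Delta|\le C$. For small $\delta$, the shears $(x,y)\mapsto(x+\Delta\cos\theta,y)$ in the $n$ sectors therefore form a bi-Lipschitz homeomorphism of the cone. Let $\bG_\rho$ be this homeomorphism followed by $\bG_0$. In the sector around $R_i$,
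\[
\bG_\rho=\big(x+(|y|+\Delta)\cos\theta\big)u_i+y\sin\theta\,u_i^\perp .
\]

The map $\bG_\rho$ is bi-Lipschitz, uniformly in $\rho$, and has bidegree $r+1$ on each element. The coefficients in the sum defining $\Delta$ add up to $1$ for $x\ge2\rho$. So $\bG_\rho$ is $C^r$ across all edges, except those on the rays within distance $2\rho$ of the apex. With $t=\max\{|\xi|,\rho\}$ we have, elementwise,
\begin{equation}\label{eq:Gbounds}
|\bG_\rho|\le Ct,\qquad|\partial^\mu\bG_\rho|\le Ct^{1-|\mu|}\quad\text{for }1\le|\mu|\le p+1 .
\end{equation}
In (E) we take $\bG=\bG_\rho$ and $\Sigma=\bG(\K_1)$. This domain does not depend on $\rho$, since the map does not depend on $\rho$ near the boundary of $\K_1$.

\emph{Step 2: closed surfaces.} Split each triangle of a triangulation of $\Sigma$ into three quadrilaterals, and let $\Omega$ be the corresponding surface made of unit squares. Let $\bG^*$ be defined like $\bG_\rho$, but with $\Delta^*=\delta x\,\tau^*(y/(\delta x))$, where $\tau^*$ is supported in $[-r,r]$ and $|y|+\tau^*(y)$ is smooth. Then $\bG^*$ is a smooth diffeomorphism away from the apex.

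The charts $\bG^*$ at the vertices and the flat charts elsewhere give $\Omega$ a smooth structure. Homeomorphic smooth surfaces are diffeomorphic, so there is a diffeomorphism $\Omega\to\Sigma$. Near each vertex it has the form $\psi\circ\bG^*$, with $\psi$ smooth. Replace $\Delta^*$ by $(1-\zeta(x))\Delta+\zeta(x)\Delta^*$, where $\zeta$ is smooth and rises from $0$ to $1$ on $[\frac14,\frac13]$. The bounds on the shear are preserved. We obtain a map $\bG:\Omega\to\Sigma$, uniformly bi-Lipschitz, that equals $\psi\circ\bG_\rho$ on $\K_{1/4}$. Elsewhere it is $C^r$ with bounded elementwise derivatives. In (E) we put $\psi=\mathrm{id}$.

\emph{Step 3: approximation in the parameter domain.} Let $\Gamma$ be the union of the ray segments of length $6\rho$ at the vertices. The elements touching $\Gamma$ are declared irregular, and there are at most $C\rho/h$ of them. We choose $\rho$ as large as the bound $N$ permits, so that $\rho$ is comparable to $Nh$. Let $\mathcal S$ be the space of continuous piecewise polynomials of bidegree $p$ that are $C^r$ across all edges outside $\Gamma$.

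We use two tensor products of univariate spline projectors that are local and bounded in the maximum norm \cite{Schumaker,BBSV}. The first, $\Pi$, comes from a projector onto $C^r$ splines on $h\mathbb Z$ that commutes with shifts and reflection; the latter is achieved by averaging with the mirror image. It does not depend on the choice of axes, so it is defined at all points farther than $Ch$ from the vertices. The second, $\Pi_0$, acts on each quadrant and comes from a projector on the half-line that interpolates at the endpoint. It preserves continuity across the rays.

For functions with the same continuity as the splines, both operators satisfy a local estimate. Derivatives of the error of order $i\le2$ are bounded by $Ch^{p+1-i}$ times the largest elementwise derivative of order $p+1$ nearby. Indeed, after scaling, the elementwise Taylor polynomials have jumps of this size, and on a bounded patch the distance to the spline space is controlled by the jumps.

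Let $\hat f=f\circ\bG$. Near a vertex, let $T$ be the Taylor polynomial of degree $k$ of $f\circ\psi$ at the origin, composed with $\bG_\rho$. Since $k(r+1)\le p$, the function $T$ belongs locally to $\mathcal S$. By \eqref{eq:Gbounds} and the chain rule,
\[
|\partial^\mu(\hat f-T)|\le C_f\,t^{k+1-|\mu|}\qquad\text{for }|\mu|\le p+1 .
\]
Let $\chi_\rho$ be a smooth radial cutoff on the scale $\rho$, equal to $1$ for $|\xi|\le3\rho$ and to $0$ for $|\xi|\ge4\rho$. Define
\[
\hat v=T+\Pi_0\big(\chi_\rho(\hat f-T)\big)+\Pi\big((1-\chi_\rho)(\hat f-T)\big)\qquad\text{for }|\xi|\le6\rho,
\]
and $\hat v=\Pi\hat f$ at distance at least $5\rho$ from the vertices. The two definitions agree on the overlap, because $\Pi T=T$ there. Thus $\hat v\in\mathcal S$, and the local estimate gives
\[
|\partial^\mu(\hat f-\hat v)|\le C_f\,h^{p+1-|\mu|}\,t^{k-p}\qquad\text{for }|\mu|\le2 .
\]
By \eqref{eq:Gbounds} and $h\le t$, the same bounds hold elementwise in physical coordinates.

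\emph{Step 4: global smoothness.} In each vertex chart let $\zeta_h$ be a smooth cutoff with $|\nabla^i\zeta_h|\le Ch^{-i}$ that equals $1$ near $\bG_\rho(\Gamma)$ and is supported in the irregular elements. Let $\V$ consist of the functions
\[
(1-\zeta_h)\,\hat u\circ\bG^{-1}+\zeta_h\,\pi,\qquad \hat u\in\mathcal S,
\]
where $\pi$ is a $C^{p-1}$ spline of bidegree $p$ on a Cartesian grid of width $h$ in the chart. Then $\V\subset C^r(\Sigma)$, it has type $(p,r)$ and dimension at most $Ch^{-2}$, and in (E) it contains the linear functions.

Taking $\hat u=\hat v$ and for $\pi$ a quasi-interpolant of $f$, we obtain $v\in\V$ with $|f-v|_m\le C_fh^{p+1-m}t^{k-p}$. The $L^q$ norm of $t^{k-p}$ is at most $C\Lambda_{p-k}(\rho)$, which proves the case $d=2$.

For $d=3$ take $\bG\times\mathrm{id}$, and the tensor product of $\V$ with $C^r$ splines of degree $p$ in the third variable. Approximate $f$ first in that variable, and then apply the linear operator just constructed on each cross-section.
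\end{proof}

We have $p-k=\lceil p/2\rceil$ if $r=1$ or $p\le3$, and $p-k=p-1$ if $r=p-1$. Comparing Theorem~\ref{thm:upper} with Section~\ref{sec:lower} gives the following summary, where $L$ is fixed and large enough.

\begin{corollary}
Consider the smallest error in $W^{m,q}$ for polynomials of degree $p$, over all meshes and all spaces of type $(p,r)$ in configuration \textup{(S)} or \textup{(E)}.
\begin{itemize}
\item[(a)] It is $O(h^{p+1-m})$ if and only if $Nh$ stays bounded away from zero.
\item[(b)] For fixed $N\ge N_0$ it has the exact order $h^{k+1-m+2/q}$. If $p=q=2$, this is to be multiplied by $|\log h|^{1/2}$.
\item[(c)] For $N_0\le N\le c/h$ it has the exact order $h^{p+1-m}\Lambda_{p-k}(Nh)$ if $r=1$ or $p\le3$. In \textup{(E)} this also holds for $r=p-1$ and every $p$.
\end{itemize}
\end{corollary}

\section{Conclusion and possible extensions}\label{sec:conclusion}

On quasi-uniform meshes, the loss of accuracy of smooth splines at extraordinary features is not a defect of particular constructions. It persists for all geometry maps and special functions and, on closed surfaces with nonzero Euler characteristic, for all mesh layouts. An optimally convergent construction has to give up either quasi-uniformity or the smooth tensor-product structure on at least $c/h$ elements, and this number suffices. Biquadratic splines lose only a factor $|\log h|^{1/2}$ in $L^2$, $H^1$ and $H^2$, which is consistent with their good numerical behaviour \cite{KTC,TT}.

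Some cases are not settled here. For $1<r<p-1$ we have found the two ends of the range of $N$, but not the exact dependence on $N$ in between. For $p\ge4$ the exact law for maximal smoothness is proved in configuration (E) only. We have not shown that the grading exponent of Theorem~\ref{thm:graded} is attained. Finally, we have treated polynomial splines with equal knot spans on shape-regular elements; rational splines and anisotropically degenerate parametrizations require further work.

\end{document}
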